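\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{{\bf ZF}}
\newcommand{\ZFC}{{\bf ZFC}}
\newcommand{\WISC}{{\bf (WISC)}}
\newcommand{\RRO}{{\bf (RRO)}}
\newcommand{\Cov}{{\bf (Cov)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}

\title{Weakly Initial Sets of Covers and the Definability of Ground Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that the axiom WISC can take over the role of choice in the theorem that a model of set theory is definable in its forcing extensions. In \ZF, all grounds are uniformly definable if WISC holds and $0^\#$ does not exist. The hypothesis on $0^\#$ may be weakened to a reflection principle for ordinal-valued functions, and in that form the result contains the theorems of Laver, Woodin and Usuba. We also construct a model with a proper class of weakly L\"owenheim--Skolem cardinals and no L\"owenheim--Skolem cardinal. This answers a question of Usuba and shows that our theorem is strictly more general than his.
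\end{abstract}

\section{Introduction}

Forcing can be looked at from two sides. Seen from below, it enlarges a model of set theory. Seen from above, it singles out the \emph{grounds} of the universe $V$: the transitive models $M$ of \ZF{} such that $V = M[G]$ for a filter $G$ which is $M$-generic on a poset in $M$. The second point of view, known as ``set-theoretic geology'', can only be expressed in first-order set theory if the grounds are \emph{uniformly definable}. This means that there is one formula $\varphi(x,r)$ such that each class $\{x : \varphi(x,r)\}$ is a ground containing $r$, and each ground is of this form. For models of \ZFC, definability was proved by Laver \cite{laver} and Woodin \cite{woodin}, and it was made uniform by Fuchs, Hamkins and Reitz \cite{fhr}.

The problem of what remains without choice was raised by Gitman and Johnstone \cite{gj}. They showed that a model of $\ZF + {\bf DC}_\delta$ is definable in its extensions by posets with a gap at $\delta$. For arbitrary posets, the strongest positive result we know of is due to Usuba \cite{usuba}: the grounds are uniformly definable if there is a proper class of L\"owenheim--Skolem cardinals. Both proofs close a small set under an infinite process of choosing witnesses, each depending on earlier ones.

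A weaker way of limiting the failure of choice comes from constructive set theory. Van den Berg and Moerdijk \cite{bm} observed that one often need not choose witnesses at all. It is enough to collect some of them into a family whose index set can be bounded in advance. Their axiom, found independently by Streicher \cite{streicher}, is the following.
\begin{quote}
Every set $I$ has a \emph{set} $C$ of surjections onto it which is weakly initial: given any surjection $q: Z \to I$, some member of $C$ factors through $q$.
\end{quote}
It is called {\bf (AMC)} in \cite{bm}; we use its other common name, \WISC. It is stable under sheaves \cite{bm} and is not provable in \ZF{} \cite{berg, karagila}. It collects witnesses once, and says nothing about dependent choices.

Our point is that, for the definability of grounds, collecting witnesses finitely many times is enough, except where \emph{ordinals} are concerned. What is needed for ordinals is a bounded form of Aczel's Relation Reflection Scheme \cite{aczel}, which we call \RRO. We prove the following in \ZF.
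\begin{enumerate}
\item If \WISC{} and \RRO{} hold, then the grounds are uniformly definable.
\item If $0^\#$ does not exist, then \RRO{} follows from \WISC. So every model of \WISC{} without $0^\#$ is definable in each of its set-generic extensions.
\item A proper class of L\"owenheim--Skolem cardinals implies both \WISC{} and \RRO. So the first result contains Usuba's theorem.
\end{enumerate}
Usuba also introduced \emph{weakly} L\"owenheim--Skolem cardinals, and asked whether it is consistent that one of them fails to be L\"owenheim--Skolem (the first question at the end of Section 3 of \cite{usuba}). We answer this with a model to which our theorem applies and his does not.
\begin{enumerate}
\item[4.] If \ZF{} is consistent, then so is \ZF{} with a proper class of weakly L\"owenheim--Skolem cardinals, no L\"owenheim--Skolem cardinal, \WISC{} and \RRO.
\end{enumerate}
The last result settles Usuba's question completely. For the definability problem, we should stress that we only enlarge the class of models for which the answer is positive. We do not decide the problem for \ZF{} alone, and we do not know whether \RRO{} can be omitted from the first result.

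The outline of the definability proof is the usual one, and rests on versions of Hamkins' cover and approximation properties \cite{hamkins}. What is new is the proof that two candidates for the ground contain the same small families. To a family in one candidate and a name for it in the other we assign, for each condition, the least rank of a value which the condition leaves undecided. Extensionality shows that this assignment can always be lowered, while \WISC{} and \RRO{} show that it cannot be lowered indefinitely.

The paper is organised as follows. Section 2 collects the consequences of \WISC{} that we need, and Section 3 introduces \RRO. The definability theorem is proved in Section 4. In Section 5 we compare our hypotheses with L\"owenheim--Skolem cardinals and construct the model. We assume that the reader knows forcing and symmetric extensions as presented in \cite{jech}.

\section{Collecting witnesses}

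In this section we put \WISC{} in a convenient form and derive two known consequences. Our metatheory is \ZF.

We write $B^A$ for the set of functions from $A$ to $B$, $\rk x$ for the rank of $x$, and $W_\alpha$ for $W \cap V_\alpha$. A \emph{partial image} of $S$ is the range of a partial function on $S$, and $\aleph^*(S)$ is the least ordinal which is not a partial image of $S$. A set of ordinals which is a partial image of $S$ has order type less than $\aleph^*(S)$. In particular, a partial function from $S$ to an ordinal of cofinality at least $\aleph^*(S)$ is bounded.

If $M$ is a ground, then every set is a partial image of a set of names in $M$. Moreover, by the forcing theorem, Separation and Replacement hold for formulas mentioning $M$.

\begin{definition}
A set $Y$ \emph{serves} a set $I$ if, for every family $(Z_i)_{i \in J}$ of nonempty sets with $J \subseteq I$, there is a partial function on $Y$ whose range meets every $Z_i$.
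\end{definition}

This remains true if $I$ is replaced by a partial image of $I$, or $Y$ by a set of which $Y$ is a partial image.

\begin{lemma}
\WISC{} holds iff every set is served by some set.
\end{lemma}
\begin{proof}
Let $C$ be a weakly initial set of surjections onto $I$, and let $Y$ be the union of their domains. Given $(Z_i)_{i \in J}$, put $Z_i = \{\emptyset\}$ for $i \in I \setminus J$. Some member of $C$ factors through $\sum_{i \in I} Z_i \to I$, and the second coordinate of the factoring map is as required.

Conversely, suppose that $Y$ serves $I$. Applying the definition to the fibres of a surjection onto $I$, we see that the surjections from subsets of $Y$ onto $I$ form a weakly initial set.
\end{proof}

The next result is due to van den Berg \cite{berg}. The trees in the proof play the role of his W-type.

\begin{proposition}\label{regular}
\WISC{} implies that there are arbitrarily large regular cardinals.
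\end{proposition}
\begin{proof}
Let $Y$ serve the infinite cardinal $\lambda$. Consider the nonempty well-founded trees of finite sequences from $Y$, and let $\kappa$ be the least ordinal above all their ranks. Suppose $\alpha_i < \kappa$ for $i < \lambda$. There is a partial function $h$ from $Y$ to such trees whose range contains, for each $i$, a tree of rank at least $\alpha_i$. Joining the trees $h(y)$ under a new root gives a tree whose rank exceeds every $\alpha_i$. So $\kappa$ is a limit ordinal, and its cofinality is a regular cardinal above $\lambda$.
\end{proof}

The following is the Boolean-valued case of stability under sheaves \cite{bm}.

\begin{proposition}\label{stable}
If $M$ satisfies \WISC, then so does every set-generic extension $M[G]$.
\end{proposition}
\begin{proof}
It suffices to serve sets $I \in M$. Let $P$ be the poset, and let $Y$ serve $P \times I$ in $M$. Fix a name for a family $(Z_i)_{i \in J}$. For each pair $(p,i)$ such that $p$ forces some name to belong to $Z_i$, consider the set of such names of least rank. There is a partial function $h \in M$ from $Y$ to names whose range meets all these sets. Then the range of $y \mapsto h(y)^G$ meets every $Z_i$.
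\end{proof}

\section{Relation reflection for ordinals}

Aczel's Relation Reflection Scheme says that a total relation on a class is total on some set containing any given subset of the class. We need a version in which the size of the set is bounded, but only for relations on ordinal-valued functions. We call $t$ an \emph{$R$-successor} of $s$ if $(s,t) \in R$.

\begin{description}
\item[Relation Reflection for Ordinals (RRO):] For every set $S$ there is an ordinal $\mu$ with the following property. If $\alpha$ is an ordinal, $R$ is a relation on $\alpha^S$ and $s_0 \in \alpha^S$, then there is a set $b \subseteq \alpha$ of order type less than $\mu$ such that $s_0 \in b^S$, and every $s \in b^S$ which has an $R$-successor has one in $b^S$.
\end{description}
We call such a $\mu$ a \emph{reflection bound} for $S$. Note that it does not depend on $\alpha$. We will derive \RRO{} from \WISC{} and the following covering property.

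\begin{description}
\item[(Cov):] For every ordinal $\lambda$ there is an ordinal $\kappa$ such that each set of ordinals of order type less than $\lambda$ is contained in a constructible set of ordinals of order type less than $\kappa$.
\end{description}

\begin{lemma}\label{cov}
\Cov{} holds if $0^\#$ does not exist, and it is preserved by set forcing.
\end{lemma}
\begin{proof}
Jensen's covering theorem \cite[Theorem 18.30]{jech} states, in \ZFC{} without $0^\#$, that each set $x$ of ordinals is contained in a constructible set of size at most $|x| + \aleph_1$. Applying it in $L[x]$, we see that we may take for $\kappa$ the least cardinal above $\max(\lambda, \omega_1)$.

Now let $x \in M[G]$ have order type less than $\lambda$, where $G$ is generic on $P$. The possible values of a name for the increasing enumeration of $x$ form a set in $M$ which contains $x$. In $M$ this set is a partial image of $P \times \lambda$, so its order type is less than $\aleph^*(P \times \lambda)^M$. We can therefore apply \Cov{} in $M$.
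\end{proof}

\begin{proposition}\label{rro}
\WISC{} and \Cov{} together imply \RRO.
\end{proposition}
\begin{proof}
Given $S$, let $\nu \geq \aleph^*(S)$ be an infinite regular cardinal. Define a continuous increasing sequence of cardinals $(\kappa_\xi)_{\xi \leq \nu}$ with $\kappa_0 = \nu$, as follows. Let $\beta_\xi$ be least such that $V_{\beta_\xi}$ serves $\kappa_\xi^S$. Let $\kappa_{\xi+1}$ be the least cardinal above $\kappa_\xi$ which is as in \Cov{} for $\lambda = \aleph^*(V_{\beta_\xi} \times S)$. We claim that $\kappa_\nu^+$ is a reflection bound.

Let $\alpha$, $R$ and $s_0$ be given. By recursion we define sets $c_\xi \subseteq \alpha$ of order type less than $\kappa_{\xi+1}$, and we write
\[ b_\xi = \ran s_0 \cup \bigcup_{\eta < \xi} c_\eta. \]
Using the increasing enumerations of the sets in this union, we can inject $b_\xi$ into $\nu \times \kappa_\xi$, and hence into $\kappa_\xi$. So $V_{\beta_\xi}$ serves $b_\xi^S$. Thus there is a partial function $h$ from $V_{\beta_\xi}$ to $\alpha^S$ whose range contains an $R$-successor of each $s \in b_\xi^S$ that has one.

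The union of the ranges of the values of $h$ is a partial image of $V_{\beta_\xi} \times S$. Hence there is a constructible $c \subseteq \alpha$, of order type less than $\kappa_{\xi+1}$, such that $c^S$ contains all these successors. Let $c_\xi$ be the first constructible $c \subseteq \alpha$ of order type less than $\kappa_{\xi+1}$ such that each $s \in b_\xi^S$ with an $R$-successor has one in $c^S$.

Put $b = b_\nu$. By the choice of $\nu$, every $s \in b^S$ lies in $b_\xi^S$ for some $\xi < \nu$. So $b$ is as required.
\end{proof}

\begin{remark}
The proof uses nothing about $L$ except its definable well-order. It works equally well if the covering sets are ordinal definable from a fixed parameter.
\end{remark}

\section{Definability of grounds}

Our aim in this section is to recognise a ground from one of its rank initial segments. We first list the first-order properties which the higher initial segments have, and then show that these properties determine them. In a poset, an \emph{extension} of $p$ is a condition $q \leq p$.

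\begin{definition}
Let $G$ be a filter on a poset $P$. A \emph{presentation} of a function $f: Y \to X$ is a partial function $\dot f$ from $P \times Y$ to $X$ such that:
\begin{enumerate}
\item if $\dot f(p,y)$ is defined and $q \leq p$, then $\dot f(q,y) = \dot f(p,y)$;
\item for each $y$, the conditions $p$ for which $\dot f(p,y)$ is defined are dense;
\item if $p \in G$ and $\dot f(p,y)$ is defined, then $\dot f(p,y) = f(y)$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\theta > \omega$ be a limit ordinal. A \emph{$\theta$-ground} for $P$ is a transitive model $W \subseteq V_\theta$ of Zermelo set theory, with $P \in W$ and $\theta \subseteq W$, such that:
\begin{enumerate}
\item $W$ contains $W_\alpha$ and the rank function on $W_\alpha$ for each $\alpha < \theta$, as well as the increasing enumeration of each of its sets of ordinals;
\item there is a filter $G$ on $P$, meeting all dense sets in $W$, for which every function $f: Y \to X$ with $X, Y \in W$ has a presentation in $W$.
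\end{enumerate}
\end{definition}

Suppose $V = M[G]$, with $G$ generic on $P \in M$. Then $M_\theta$ is a $\theta$-ground for every limit $\theta > \omega$ above the rank of $P$. Indeed, if $X$ is nonempty, then $f$ has a name which is forced to be a function from $Y$ to $X$. We let $\dot f(p,y)$ be the value at $y$ decided by $p$, if there is one.

\begin{lemma}\label{basic}
Let $W$ be a $\theta$-ground with filter $G$, and let $X, Y \in W$ with $X$ nonempty.
\begin{enumerate}
\item If $B \in W$ is a subset of $P$ disjoint from $G$, then some $p \in G$ has no extension in $B$.
\item The range of any partial function from $Y$ to $X$ is contained in the range of a function $P \times Y \to X$ belonging to $W$.
\item For every $A \subseteq X$ there is a family $(A_p)_{p \in G}$ of subsets of $A$, each belonging to $W$, such that every subset of $A$ which belongs to $W$ is contained in some $A_p$.
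\end{enumerate}
\end{lemma}
\begin{proof}
(1) The conditions which belong to $B$ or have no extension in $B$ form a dense set in $W$.

(2) Extend the function to all of $Y$ by a constant, take a presentation in $W$, and extend that to all of $P \times Y$ by a constant.

(3) Let $\dot\chi \in W$ present the characteristic function of $A$. Let $A_p$ consist of those $x \in X$ for which there is no $q \leq p$ with $\dot\chi(q,x) = 0$. For $p \in G$ we have $A_p \subseteq A$, by genericity. If $C \in W$ is a subset of $A$, apply (1) to the set of those $q$ such that $\dot\chi(q,x) = 0$ for some $x \in C$.
\end{proof}

From here up to Proposition \ref{unique} we assume \WISC{} and \RRO. We fix a ground $M$ and a poset $P \in M$ over which $V$ is a generic extension. We choose the following data, in this order.
\begin{itemize}
\item A reflection bound $\mu$ for $P$, and a set $Y_0 \in M$ which serves $\mu^P$.
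\item A limit ordinal $\delta > \omega$ of cofinality at least $\aleph^*(Y_0)$, with $P, Y_0 \in M_\delta$, such that every member of $M_\delta$ is served by a member of $M_\delta$.
\item A reflection bound $\mu'$ for $M_\delta$, and a limit ordinal $\gamma$ above $\delta$ and $\mu'$.
\end{itemize}
All of this is meant in $V$. To see that $\delta$ exists, let $F(\beta)$ be the least $\beta'$ such that $M_{\beta'}$ serves $M_\beta$. The limit ordinals closed under $F$ form a closed unbounded class. By Proposition \ref{regular}, this class has members of arbitrarily large cofinality. The set $M_\delta$ plays the part of a collection family in the sense of \cite{bm}.

Now let $\theta > \gamma$, and let $W$ and $W'$ be $\theta$-grounds for $P$ such that
\[ W_\gamma = W'_\gamma = M_\gamma. \]
Their filters need not be the same. We will show that $W = W'$, using repeatedly that a set of rank less than $\gamma$ which belongs to one of them belongs to the other.

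\begin{lemma}\label{ordinals}
Let $Y \in M_\delta$ and $0 < \alpha < \theta$. Every function $u: Y \to \alpha$ in $W$ belongs to $W'$.
\end{lemma}
\begin{proof}
Put $S = M_\delta$, and extend $u$ by $0$ to a function $s_0 \in \alpha^S$. Let $t \in \alpha^S$ be an $R$-successor of $s \in \alpha^S$ if there are $c \in W$ and $c' \in W'$ with
\[ s[P] \subseteq c \subseteq \ran t \quad \text{and} \quad s[P] \subseteq c' \subseteq \ran t. \]
Every $s$ has a successor, by Lemma \ref{basic}(2) and because $2 \times P \times P \subseteq S$. Let $b$ be given by \RRO; its order type is less than $\mu'$.

We claim that $b \in W$. If not, apply Lemma \ref{basic}(3) in $W$ to $b$. For $p$ in the filter of $W$, the set $b \setminus b_p$ is nonempty; let $s(p)$ be its least element. Extend $s$ to a member of $b^S$. It has a successor in $b^S$, so there is $c \in W$ with $s[P] \subseteq c \subseteq b$. Then $c \subseteq b_p$ for some $p$ in the filter, which contradicts $s(p) \notin b_p$. In the same way, $b \in W'$.

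So the increasing enumeration $e$ of $b$ belongs to both models. The function $e^{-1} \circ u \in W$ has rank less than $\gamma$, so it belongs to $W'$. Hence so does $u$.
\end{proof}

For the next two results, suppose that $\gamma \leq \alpha < \theta$ and $W_\alpha = W'_\alpha$, and call this transitive set $X$. A \emph{small family} is a function $f: Y \to X$ with $Y \in M_\delta$. Let $H$ be the filter of $W'$. A property of conditions holds \emph{eventually} if, for some $p_0 \in H$, it holds of all $p \in H$ with $p \leq p_0$.

Let $f \in W$ be a small family, and let $\dot f \in W'$ be a presentation of it. A condition $p \in H$ \emph{settles} $y$ if $\dot f(q,y) = f(y)$ for every $q \leq p$ for which $\dot f(q,y)$ is defined. Define $\rho_{\dot f}: P \to \alpha + 1$ by
\[ \rho_{\dot f}(p) = \min \big( \{ \rk f(y) : p \text{ does not settle } y \} \cup \{\alpha\} \big) \]
for $p \in H$, and by $\rho_{\dot f}(p) = \alpha$ for $p \notin H$. If $\rho_{\dot f}(p) = \alpha$ for some $p \in H$, then $p$ settles every $y$. In that case $f$ is definable from $\dot f$ and $p$ by a bounded formula, and so $f \in W'$.

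\begin{lemma}\label{descent}
Let $f: Y \to X$ be a small family in $W$, with a presentation $\dot f \in W'$.
\begin{enumerate}
\item If $g \in W$ is a small family with $\ran f \subseteq \ran g$, and $\dot g \in W'$ presents it, then eventually $\rho_{\dot g}(p) \leq \rho_{\dot f}(p)$.
\item There is a small family $g \in W$, with a presentation $\dot g \in W'$, such that eventually $\rho_{\dot f}(p) < \alpha$ implies $\rho_{\dot g}(p) < \rho_{\dot f}(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The relation $E = \{(y,z) : f(y) = g(z)\}$ belongs to $W$ and has rank less than $\gamma$, so it belongs to $W'$. Call $q$ \emph{bad} if, for some $(y,z) \in E$, the values $\dot f(q,y)$ and $\dot g(q,z)$ are defined and different. The bad conditions form a set in $W'$ disjoint from $H$. So some $p_0 \in H$ has no bad extension.

Suppose $p \in H$ extends $p_0$ and does not settle $y$, say $\dot f(q,y) \neq f(y)$ with $q \leq p$. Pick $z$ with $g(z) = f(y)$, and $q' \leq q$ for which $\dot g(q',z)$ is defined. Then $\dot g(q',z) = \dot f(q,y) \neq g(z)$. So $p$ does not settle $z$, and the inequality follows.

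(2) Consider the symmetric differences $f(y) \mathbin{\triangle} \dot f(q,y)$, for all pairs $(q,y)$ such that $\dot f(q,y)$ is defined and different from $f(y)$. They are nonempty subsets of $X$, and $P \times Y$ is served by a member of $M_\delta$. By Lemma \ref{basic}(2), there is a small family $g \in W$ whose range meets all of them. Let $\dot g \in W'$ present $g$.

The relation $E = \{(z,y) : g(z) \in f(y)\}$ belongs to $W'$, as before. The function $u(y) = \rk f(y)$ belongs to $W'$ by Lemma \ref{ordinals}. This time call $q$ \emph{bad} if one of the following holds:
\begin{itemize}
\item for some $y$, the value $\dot f(q,y)$ is defined and its rank is not $u(y)$;
\item for some $z$ and $y$, both $\dot g(q,z)$ and $\dot f(q,y)$ are defined, and exactly one of the statements $\dot g(q,z) \in \dot f(q,y)$ and $(z,y) \in E$ is true.
\end{itemize}
Again the bad conditions form a set in $W'$ disjoint from $H$, so some $p_0 \in H$ has no bad extension.

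Suppose $p \in H$ extends $p_0$ and $\rho_{\dot f}(p) < \alpha$. Choose $y$ with $\rk f(y) = \rho_{\dot f}(p)$, and $q \leq p$ such that $x = \dot f(q,y)$ is defined and differs from $f(y)$. Choose $z$ with $g(z) \in f(y) \mathbin{\triangle} x$. As $q$ is not bad, $x$ and $f(y)$ have the same rank. Therefore $\rk g(z) < \rho_{\dot f}(p)$.

Finally, choose $q' \leq q$ for which $\dot g(q',z)$ is defined. As $q'$ is not bad,
\[ \dot g(q',z) \in x \iff g(z) \in f(y) \iff g(z) \notin x. \]
So $\dot g(q',z) \neq g(z)$, and $p$ does not settle $z$. Hence $\rho_{\dot g}(p) \leq \rk g(z) < \rho_{\dot f}(p)$.
\end{proof}

The last step of the next proof rounds a function up to a set of ordinals. This device is borrowed from the construction of least upper bounds in pcf theory \cite{shelah}.

\begin{proposition}\label{families}
The models $W$ and $W'$ contain the same small families.
\end{proposition}
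\begin{proof}
By symmetry, it suffices to derive a contradiction from a small family $f \in W \setminus W'$. Let $\dot f \in W'$ present $f$. Let $\mathcal R$ be the set of all functions $\rho_{\dot g}$, where $g \in W$ is a small family and $\dot g \in W'$ presents it.

\emph{Every member of $\mathcal R$ has an eventually strictly smaller one.} Given $\rho_{\dot g}$, let $k$ be the disjoint sum of the families $f$ and $g$, with presentation $\dot k$. By Lemma \ref{descent}(1), eventually $\rho_{\dot k} \leq \rho_{\dot g}$ and $\rho_{\dot k} \leq \rho_{\dot f}$. Since $f \notin W'$, we have $\rho_{\dot f} < \alpha$ on $H$. Now apply Lemma \ref{descent}(2) to $k$.

\emph{If $\mathcal S \subseteq \mathcal R$ injects into $\mu^P$, then some $\rho \in \mathcal R$ is, for each $t \in \mathcal S$, eventually at most $t$.} Since $Y_0$ serves $\mathcal S$, there is a partial function $j \mapsto g_j$ from $Y_0$ to small families in $W$, such that each $t \in \mathcal S$ comes from a presentation of some $g_j$. By the choice of the cofinality of $\delta$, all domains of the $g_j$ are subsets of a single $M_\beta$ with $\beta < \delta$. So $(j,y) \mapsto g_j(y)$ is a partial function on $Y_0 \times M_\beta \in M_\delta$. By Lemma \ref{basic}(2), one small family in $W$ has a range containing the ranges of all the $g_j$. Now apply Lemma \ref{descent}(1).

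Let $t$ be an $R$-successor of $s \in (\alpha+1)^P$ if $t \in \mathcal R$ and eventually $t < s$. Apply \RRO{} to $R$, starting from the constant function with value $\alpha$. We obtain $b \subseteq \alpha+1$ of order type less than $\mu$, with $\alpha \in b$. The set $\mathcal S = \mathcal R \cap b^P$ injects into $\mu^P$, so there is a $\rho \in \mathcal R$ as in the previous paragraph. Define $s \in b^P$ by
\[ s(p) = \min \{ \beta \in b : \beta \geq \rho(p) \}. \]
Some member of $\mathcal R$ is eventually below $\rho$, and hence below $s$. So $s$ has an $R$-successor, and therefore has one, $t$, in $b^P$. Then $t \in \mathcal S$, so eventually $\rho \leq t$. Since $t$ takes its values in $b$, it follows that eventually $s \leq t$. This contradicts the fact that eventually $t < s$.
\end{proof}

\begin{proposition}\label{unique}
$W = W'$.
\end{proposition}
\begin{proof}
We show that $W_\alpha = W'_\alpha$ by induction on $\alpha \leq \theta$. This holds for $\alpha \leq \gamma$, and limit stages are trivial. So suppose $\gamma \leq \alpha < \theta$ and $X = W_\alpha = W'_\alpha$. By symmetry, it is enough to show that every $A \subseteq X$ in $W$ belongs to $W'$.

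Suppose $A \notin W'$, and apply Lemma \ref{basic}(3) in $W'$. The sets $A \setminus A_p$, for $p \in H$, are nonempty. As $P$ is served by a member of $M_\delta$, Lemma \ref{basic}(2) gives a small family $g \in W'$ whose range meets all of them.

By Proposition \ref{families}, $g \in W$. So $g^{-1}[A] \in W$, and this set belongs to $W'$ because its rank is less than $\gamma$. Hence $A \cap \ran g \in W'$. But then $A \cap \ran g \subseteq A_p$ for some $p \in H$, contrary to the choice of $g$.
\end{proof}

\begin{theorem}\label{main}
If \WISC{} and \RRO{} hold, then the grounds are uniformly definable.
\end{theorem}
\begin{proof}
For a triple $r = (P, \gamma, m)$, let $C_r$ be the union of all sets $W$ such that $W_\gamma = m$ and $W$ is a $\theta$-ground for $P$, for some limit $\theta > \gamma$. For other $r$, let $C_r$ be empty. This is a first-order definition.

Let $M$ be a ground, and choose $P$ and $\gamma$ as above. Put $r = (P, \gamma, M_\gamma)$, so that $r \in M$. By Proposition \ref{unique}, the sets $W$ in the definition of $C_r$ are exactly the sets $M_\theta$ for limit $\theta > \gamma$. Hence $C_r = M$.

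Finally, the statement that $C_r$ is a ground containing $r$ is first-order. It says that $C_r$ contains $r$, is transitive, almost universal and closed under the G\"odel operations \cite[Theorem 13.9]{jech}, and that for some $C_r$-generic filter every set is the value of a name in $C_r$. Let $\varphi(x,r)$ say that if this statement holds, then $x \in C_r$.
\end{proof}

\begin{corollary}
Let $M$ be a model of $\ZF + \WISC$ in which $0^\#$ does not exist. Then the grounds are uniformly definable in $M$ and in each of its set-generic extensions. In particular, $M$ is definable in each such extension from a parameter in $M$.
\end{corollary}
\begin{proof}
These models satisfy \WISC{} by Proposition \ref{stable} and \Cov{} by Lemma \ref{cov}. Now apply Proposition \ref{rro} and Theorem \ref{main}.
\end{proof}

\section{Relation to L\"owenheim--Skolem cardinals}

It remains to compare our hypotheses with Usuba's. We begin by recalling his definitions.

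\begin{definition}[\cite{usuba}]
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item $\lambda$ is \emph{weakly LS} if, for all $\gamma < \lambda \leq \alpha$ and $x \in V_\alpha$, there is $X \prec V_\alpha$ such that $V_\gamma \subseteq X$, $x \in X$, and the transitive collapse of $X$ belongs to $V_\lambda$.
\item $\lambda$ is \emph{LS} if, for all $\gamma < \lambda \leq \alpha$ and $x \in V_\alpha$, there are $\beta > \alpha$ and $X \prec V_\beta$ with the same three properties, such that in addition every function $V_\gamma \to X \cap V_\alpha$ belongs to $X$.
\end{enumerate}
\end{definition}

Every LS cardinal is weakly LS, and in \ZFC{} the LS cardinals are the fixed points of the $\beth$-function \cite{usuba}.

\begin{proposition}\label{ls}
A proper class of weakly LS cardinals implies \WISC. A proper class of LS cardinals implies \RRO.
\end{proposition}
\begin{proof}
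Let $I \in V_\gamma$, and let $\lambda > \gamma$ be weakly LS. Given a family $(Z_i)_{i \in J}$ of nonempty sets with $J \subseteq I$, take $X$ as in the definition, containing the family. Since $J \subseteq X$, the set $X$ meets every $Z_i$. It is a partial image of $V_\lambda$, by the inverse of the collapse. So $V_\lambda$ serves $I$.

Now let $S \in V_\gamma$, and let $\lambda > \gamma$ be LS. Given $\alpha$, $R$ and $s_0$, take $X$ as in the definition, for a sufficiently large rank and for $x = (S, \alpha, R, s_0)$. Then $b = X \cap \alpha$ has order type less than $\lambda$. Every $s \in b^S$ belongs to $X$, by the closure of $X$. Conversely, every member of $\alpha^S \cap X$ lies in $b^S$, because $S \subseteq X$. By elementarity, $b$ is as required in \RRO.
\end{proof}

We now separate the two notions. The model is a variant of Jensen's tree model for the independence of dependent choice (see \cite[Chapter 8]{jechac}). We repeat it at a proper class of cardinals, in the manner of \cite{karagila}.

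Work in $L$. By recursion, let $\lambda_\xi$ be the least $\beth$-fixed point greater than $\sup_{\eta < \xi} \kappa_\eta$, and let $\kappa_\xi = \lambda_\xi^+$. Let $T_\xi$ be the set of functions $t: \beta + 1 \to \kappa_\xi$ with $\beta < \omega_1$, ordered by inclusion. A subset of $T_\xi$ is \emph{small} if it has size less than $\kappa_\xi$, and it is a \emph{subtree} if it is closed downwards. Every small set is contained in a small subtree.

Two nodes are \emph{siblings} if they have the same strict predecessors. Every node has $\kappa_\xi$ siblings. For siblings $t$ and $t'$ there is an automorphism of $T_\xi$, their \emph{swap}, which exchanges the cones above $t$ and $t'$ and fixes everything else.

\begin{lemma}\label{move}
Let $E \subseteq T_\xi$ be a small subtree, and let $A, B \subseteq T_\xi$ be small. Then some automorphism $\pi$ fixes $E$ pointwise and satisfies $\pi[A] \cap B \subseteq E$.
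\end{lemma}
\begin{proof}
We may assume that $A$ and $B$ are subtrees containing $E$. For the minimal nodes $t$ of $A \setminus E$, choose distinct siblings $t' \notin A \cup B$. All these nodes are minimal in $T_\xi \setminus E$, so their cones are disjoint from each other and from $E$. Perform all the swaps at once. This moves $A \setminus E$ into cones which do not meet $B$.
\end{proof}

Let $\mathbb Q_\xi$ be the poset of partial functions from $T_\xi \times \kappa_\xi$ to $2$ of size less than $\kappa_\xi$. Let $\PP$ be the Easton product of the $\mathbb Q_\xi$, and $\PP_\eta$ the part below $\eta$. A generic $G \subseteq \PP$ adds distinct sets $a_t \subseteq \kappa_\xi$, for $t \in T_\xi$.

We have $|\PP_\xi| < \lambda_\xi$, and the product from $\xi$ onwards is closed under descending sequences of length at most $\lambda_\xi$. By Easton's theorem and its proof \cite[Theorem 15.18]{jech}, $L[G]$ satisfies \ZFC, also for formulas mentioning $G$, and has the same cofinalities as $L$. It has no new $\omega_1$-sequences of ordinals. For $\gamma < \lambda_\xi$, the set $V_\gamma^{L[G]}$ has size less than $\lambda_\xi$ and belongs to the extension by $\PP_\xi$.

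The group $\mathcal G_\eta = \prod_{\xi < \eta} \mathrm{Aut}(T_\xi)$ acts on $\PP_\eta$, and $\pi \dot a_t = \dot a_{\pi t}$. A \emph{support} is a sequence $(E_\xi)_{\xi < \eta}$ in which each $E_\xi \subseteq T_\xi$ is a small subtree \emph{without uncountable chains}. Set operations on supports are taken coordinatewise. Countable unions of supports are supports.

The pointwise stabilisers of supports generate a normal filter. Let $N^\eta$ be the resulting symmetric extension, and put $N = \bigcup_\eta N^\eta$. The $N^\eta$ form an increasing chain of models of \ZF, and every subset of $N$ in $L[G]$ is contained in one of them. So $N$ is almost universal and closed under the G\"odel operations, and is therefore a model of \ZF.

\begin{proposition}\label{nols}
In $N$ there is no LS cardinal.
\end{proposition}
\begin{proof}
Suppose $\lambda$ is LS in $N$, and choose $\xi$ with $\lambda < \lambda_\xi$. The set $\mathbb T = \{ a_t : t \in T_\xi \}$, with the order copied from $T_\xi$, belongs to $N$. Each of its countable chains has a strict upper bound. Apply the definition of an LS cardinal to this ordered set, with $\gamma = \omega$, and put $Y = X \cap \mathbb T$. Every countable chain in $Y$ belongs to $X$, so by elementarity it has a strict upper bound in $Y$. Moreover, $Y$ has size less than $\kappa_\xi$ in $L[G]$.

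Let $\dot Y$ be a symmetric name for $Y$, with support $E$. We claim that $Y \subseteq \{ a_t : t \in E_\xi \}$. If not, some $p \in G$ forces $\dot a_t \in \dot Y$ for a node $t \notin E_\xi$. Let $t_0$ be the least node below or equal to $t$ which is not in $E_\xi$.

Given $q \leq p$, all but fewer than $\kappa_\xi$ siblings $t'$ of $t_0$ lie outside $E_\xi$ and have a cone containing no node mentioned in $q$. For such a $t'$, the swap $\pi$ of $t_0$ and $t'$ fixes $\dot Y$, and $\pi p$ is compatible with $q$. By density, $\pi p \in G$ for the swaps with $\kappa_\xi$ many siblings outside $E_\xi$. Each of them gives a different element $a_{\pi t}$ of $Y$. This contradicts the bound on the size of $Y$, and proves the claim.

The map $t \mapsto a_t$ on $E_\xi$ belongs to $N$, so $Y$ can be well-ordered in $N$. By recursion we now find a chain of length $\omega_1$ in $Y$. Its indices form an uncountable chain in $E_\xi$, and this chain belongs to $L$. That is impossible.
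\end{proof}

\begin{proposition}\label{wls}
For every limit ordinal $\zeta$, the cardinal $\lambda = \sup_{\xi < \zeta} \kappa_\xi$ is weakly LS in $N$.
\end{proposition}
\begin{proof}
Let $\gamma < \lambda \leq \alpha$ and $x \in N_\alpha$. Choose $\xi < \zeta$ with $\gamma < \lambda_\xi$, and write $\mu = \lambda_\xi$. Choose $\eta > \xi$ with $N_\alpha \subseteq N^\eta$. Split
\[ \PP_\eta = \PP^- \times \PP^+ \quad \text{and} \quad \mathcal G_\eta = \mathcal G^- \times \mathcal G^+ \]
into the coordinates below $\xi$ and the others. Both $\PP^-$ and $\mathcal G^-$ have size less than $\mu$.

In this proof, ``symmetric'' means hereditarily symmetric. An \emph{upper support} of a name is a support, on the coordinates from $\xi$ onwards, whose pointwise stabiliser in $\mathcal G^+$ fixes that name. Let $\dot N_\alpha$ be a symmetric name for $N_\alpha$ which is fixed by $\mathcal G_\eta$. Let $\mathcal T$ be a set of at most $\mu$ many $\PP^-$-names whose values include all elements of $V_\gamma^{L[G]}$.

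A \emph{task} over a set $\mathcal A$ of symmetric names is a pair $(p, \psi)$, where $p \in \PP^-$ and $\psi(y)$ is a statement of one of the forms
\[ y \in \dot N_\alpha \land y = \tau \qquad \text{or} \qquad y \in \dot N_\alpha \land \dot N_\alpha \models \varphi(y, \dot x_1, \ldots, \dot x_n), \]
with $\tau \in \mathcal T$ and $\dot x_i \in \mathcal A$. A pair $(r, \mathcal A')$ with $r \in \PP^+$ \emph{fulfils} the task if, for some $p' \leq p$, the condition $(p', r)$ either forces $\neg \exists y \, \psi(y)$ or forces $\psi(\dot y)$ for some $\dot y \in \mathcal A'$.

\medskip\noindent{\bf Claim.} Let $r \in \PP^+$, and let $\mathcal A$ be a set of at most $\mu$ symmetric names with a common upper support $E$. Then there are $r' \leq r$ and a set $\mathcal A' \supseteq \mathcal A$ of at most $\mu$ symmetric names, closed under $\mathcal G^-$ and with a common upper support, such that $(r', \mathcal A')$ fulfils every task over $\mathcal A$.

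\medskip\noindent{\bf Proof of the claim.} There are at most $\mu$ tasks, and we treat them one after another. We keep a current condition $r$, and a sequence $F$ of small subtrees which initially equals $E$. At limit stages we take unions. This is possible because all the cardinals involved are regular and greater than $\mu$.

Consider a task $(p, \psi)$. If $(p,r)$ forces $\neg \exists y \, \psi(y)$, there is nothing to do. Otherwise, some $(p', q) \leq (p, r)$ forces $\psi(\dot y)$ for a symmetric name $\dot y$, with upper support $D$ say. Write $n(q)$ for the sequence of sets of nodes mentioned in $q$. Lemma \ref{move}, applied in each coordinate, gives $\pi \in \mathcal G^+$ which fixes $E$ pointwise and satisfies
\[ \pi[D \cup n(q)] \cap (F \cup n(r)) \subseteq E. \]
As $\pi$ fixes the parameters of $\psi$, the condition $(p', \pi q)$ forces $\psi(\pi \dot y)$. The conditions $\pi q$ and $r$ share only nodes in $E$, and on these $\pi q$ agrees with $q$, which extends $r$. So they are compatible. Replace $r$ by $r \cup \pi q$ and $F$ by $F \cup \pi[D]$, and add $\pi \dot y$ to the names.

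At the end, $F$ is a common upper support of all the names, provided that it has no uncountable chain. The sets $\pi[D] \setminus E$ from different steps are disjoint, and each $\pi[D]$ is closed downwards. So the part of any chain in $F$ which lies outside $E$ is contained in a single $\pi[D]$. Hence every chain in $F$ is countable.

Finally, close the set of names under $\mathcal G^-$. This does not affect upper supports, because $\mathcal G^-$ commutes with $\mathcal G^+$. The claim is proved.

\medskip
Start from any condition and from a symmetric name $\dot x$ for $x$. Apply the claim $\omega$ times and take unions. This shows that the following holds for a dense set of $r \in \PP^+$: there is a set $\mathcal A \ni \dot x$ of at most $\mu$ symmetric names, closed under $\mathcal G^-$ and with a common upper support, such that $(r, \mathcal A)$ fulfils every task over $\mathcal A$.

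Choose such an $r$ in the generic filter. The name $\{ (1, \dot y) : \dot y \in \mathcal A \}$ is symmetric, so
\[ X = \{ \dot y^G : \dot y \in \mathcal A \} \cap N_\alpha \]
belongs to $N$ and contains $x$. For each $\psi$, the conditions $p'$ in the definition of fulfilment are dense in $\PP^-$. So whenever $\psi$ has a witness, it has one in $X$. The tasks of the first form give $N_\gamma \subseteq X$. Those of the second form give $X \prec N_\alpha$, by the Tarski--Vaught test.

Since $|X| \leq \mu$ in $L[G]$, the transitive collapse of $X$ has rank less than $\kappa_\xi$, which is less than $\lambda$.
\end{proof}

\begin{theorem}
If \ZF{} is consistent, then so is \ZF{} together with the following statements: there is a proper class of weakly LS cardinals; there is no LS cardinal; \WISC{} and \RRO{} hold; and the grounds are uniformly definable.
\end{theorem}
\begin{proof}
The first two statements hold in $N$ by Propositions \ref{wls} and \ref{nols}. By Proposition \ref{ls}, $N$ satisfies \WISC. All reals of $N$ are constructible, so $0^\#$ does not exist there. Hence \RRO{} holds by Lemma \ref{cov} and Proposition \ref{rro}, and Theorem \ref{main} applies.
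\end{proof}

We expect that \RRO{} does not follow from \WISC{} in general, but we have no proof of this. By Proposition \ref{rro}, a model separating the two must contain $0^\#$. The same is true of any model of \WISC{} which fails to be definable in one of its set-generic extensions.

\end{document}
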